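# A short proof of Arakawa's multiplicity formula for the Yangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa expressed the composition multiplicities of the standard modules of $Y(\mathfrak{sl}_n)$, and the characters of its finite-dimensional simple modules, through Kazhdan–Lusztig polynomials. We deduce his theorem from the Kazhdan–Lusztig theorem for $\mathfrak{gl}_r$ by two short computations. The first proves that standard modules are cyclic by specializing the spectral parameter in one identity. The second is a recursion for a resolvent acting on a Verma module. Arakawa's theorems on the Drinfeld functor follow as corollaries.

## 1. Introduction

### 1.1. The theorem

The Yangian $Y=Y(\mathfrak{gl}_n)$ is generated over $\mathbb C$ by the coefficients of $t_{ij}(u)=\delta_{ij}+\sum_{d\ge1}t_{ij}^{(d)}u^{-d}$, $1\le i,j\le n$, subject to
$$(u-u')[t_{ij}(u),t_{kl}(u')]=t_{kj}(u)t_{il}(u')-t_{kj}(u')t_{il}(u).$$
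It acts on tensor products by $t_{ij}(u)\mapsto\sum_k t_{ik}(u)\otimes t_{kj}(u)$. The elements $t_{ij}^{(1)}$ span a copy of $\mathfrak{gl}_n$.

Let $f_1,\dots,f_n$ be the standard basis of $\mathbb C^n$. For $h\in\mathbb C$, let $\Lambda^k(h)$ be the space $\Lambda^k\mathbb C^n$ with $t_{ij}(u)$ acting as $\delta_{ij}+E_{ij}/(u-h)$.

Throughout, $\lambda\in\mathbb C^r$ is *dominant*, meaning that $\lambda_b-\lambda_a\notin\mathbb Z_{>0}$ for $a<b$. Given $\nu\in\mathbb C^r$, put $\ell_a=\lambda_a-\nu_a$. Call $\nu$ *admissible* if every $\ell_a$ lies in $\{0,\dots,n\}$. The *standard module* is then
$$M(\lambda,\nu)=\Lambda^{\ell_1}(\nu_1)\otimes\cdots\otimes\Lambda^{\ell_r}(\nu_r).$$
For other $\nu$ put $M(\lambda,\nu)=0$.

The *top vector* $\bigotimes_a(f_1\wedge\dots\wedge f_{\ell_a})$ spans its $\mathfrak{gl}_n$-weight space. It is killed by $t_{ij}(u)$ for $i<j$, and $t_{jj}(u)$ acts on it by
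$$z_j(u)=\prod_{a:\ \ell_a\ge j}\frac{u-\nu_a+1}{u-\nu_a}.\tag{1}$$
Let $V(\lambda,\nu)$ be the simple module with this highest weight.

Let $W=S_r$, with length function $l$, Bruhat order $\le$, longest element $w_0$ and Kazhdan–Lusztig polynomials $P_{w,x}$. Write $W_\lambda$ for the stabilizer of $\lambda$.

**Theorem 1 (Arakawa [A]).** *Let $\lambda,\mu\in\mathbb Z^r$ be dominant. Let $W^{(n)}=\{x\in W: x\mu\text{ is admissible}\}$, and let $\bar x$ be the longest element of $W_\lambda xW_\mu$.*

*For $x\in W^{(n)}$, the modules $M(\lambda,x\mu)$ and $V(\lambda,x\mu)$ depend only on $\bar x$. Distinct $\bar x$ give non-isomorphic simple $Y(\mathfrak{sl}_n)$-modules $V(\lambda,x\mu)$. For $w\in W^{(n)}$, the following hold over both $Y$ and $Y(\mathfrak{sl}_n)$.*

1. *The composition factors of $M(\lambda,w\mu)$ are exactly the $V(\lambda,x\mu)$ with $x\in W^{(n)}$ and $\bar x\ge\bar w$, and*
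$$[M(\lambda,w\mu):V(\lambda,x\mu)]=P_{\bar w,\bar x}(1).$$
2. *In the Grothendieck group,*
$$[V(\lambda,w\mu)]=\sum_{x\in W^{(n)},\ x\ge\bar w}(-1)^{l(x)-l(\bar w)}P_{xw_0,\bar ww_0}(1)\,[M(\lambda,x\mu)].$$

### 1.2. Previous proofs

Arakawa composes the Arakawa–Suzuki functor [AS, S] with the Drinfeld functor [D]. His proof needs the Zelevinsky–Rogawski theory of standard modules for the degenerate affine Hecke algebra. It also needs a generation theorem, which he proves by degenerating to $\mathfrak{gl}_n[t]$. That step can be replaced by the surjectivity of $Y$ onto the degenerate affine Schur algebra (see [BI]), but the Hecke theory is still required.

Vasserot [V] obtained a quantum affine analogue geometrically. Brundan and Kleshchev [BK] treat shifted Yangians through finite $W$-algebras.

The most direct route I know combines work of Khoroshkin and Nazarov with work of Joseph.

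- [KN1] describes the composite functor explicitly and computes it on induced modules.
- [KN2] shows that it sends simple modules to simple modules or zero. Classical invariant theory reduces this to a statement about an algebra $(U(\mathfrak{gl}_r)\otimes\operatorname{End}\Lambda)^{GL_r}$, which is proved with Mickelsson algebras and a generalized Harish-Chandra isomorphism.
- Joseph [J] shortened the last step. He uses the Bernstein–Gelfand equivalence with Harish-Chandra bimodules, which rests on theorems of Kostant and Duflo.

### 1.3. What is new

The theorems in this paper are known. The contribution is a proof of Theorem 1, given in §§2–4, that uses no Hecke algebras, degeneration, invariant theory, Mickelsson algebras or Harish-Chandra bimodules.

The main new ingredient is identity (2), which gives a direct proof that $M(\lambda,\nu)$ is generated by its top vector. This cyclicity was proved by Akasaka and Kashiwara [AK] with crystal bases in the quantum affine case, and by Nazarov and Tarasov [NT] with quantum minors and Gelfand–Tsetlin bases. Moving through the extremal vectors of one tensor factor is a familiar strategy; see also [C]. Here each move is a single specialization of $u$. Once cyclicity is known, simplicity takes a few lines.

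The following ideas are borrowed and are reproved here.

- The operators (3) and the statement of Lemma 3 come from [KN1]. We never have to check the Yangian relations for these operators.
- The three steps in §4 adapt Suzuki's arguments for Hecke algebras [S]. He notes a similar use of contravariant forms in Jantzen's translation theory.
- Lemma 2 is Arakawa's, with a different proof.

In §5 we also recover Arakawa's two theorems on the Drinfeld functor.

### 1.4. What is assumed

**(Y)** We have $Y=Z(Y)\otimes Y(\mathfrak{sl}_n)$, so a finite-dimensional simple $Y$-module stays simple over $Y(\mathfrak{sl}_n)$. Its restriction determines the ratios $z_k(u)/z_{k+1}(u)$ of the components of its highest weight [M, Chs. 1, 3].

Let $\mathfrak g=\mathfrak{gl}_r$, with matrix units $e_{ab}$ and strictly lower triangular subalgebra $\mathfrak n_-$. Put $\rho=(0,-1,\dots,1-r)$. Let $\Delta(\nu)$ be the Verma module of highest weight $\nu-\rho$, and $L(\nu)$ its simple quotient.

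**(O)** We use these textbook facts about category $\mathcal O$ [H, Chs. 1, 3, 4].

- Modules have finite length and decompose by generalized central character. The simple modules with the central character of $\Delta(\nu)$ are the $L(w\nu)$, $w\in W$. For dominant $\lambda$, no $w\lambda$ is strictly higher than $\lambda$.
- $L(\nu)$ has a nondegenerate symmetric form which is *contravariant*, meaning that $e_{ab}$ is adjoint to $e_{ba}$. For any contravariant form, distinct weight spaces are orthogonal, and so are summands with distinct generalized central characters.
- If $a<b$, $\nu_a-\nu_b\in\mathbb Z_{>0}$ and $s=(a\ b)$, then $\Delta(s\nu)$ embeds properly in $\Delta(\nu)$.

**(KL)** We use the Kazhdan–Lusztig theorem of Beilinson–Bernstein and Brylinski–Kashiwara, combined with Jantzen's translation principle [H, Chs. 7, 8]. Let $\mu\in\mathbb Z^r$ be dominant, and let $w,x$ be longest in $wW_\mu$ and $xW_\mu$. Then $[\Delta(w\mu):L(x\mu)]=P_{w,x}(1)$, which is nonzero exactly when $w\le x$. Moreover,
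$$[L(w\mu)]=\sum_{y\in W,\ y\ge w}(-1)^{l(y)-l(w)}P_{yw_0,ww_0}(1)\,[\Delta(y\mu)].$$

Arakawa also quotes (KL), and some input of this strength is unavoidable. Indeed, take $\lambda$ regular with $\lambda_r\ge\mu_1$, and take $n\ge\lambda_1-\mu_r$. Then Theorem 2 below, whose proof does not use (KL), shows that Theorem 1 implies (KL).

## 2. Standard modules

**Lemma 1.** *For admissible $\nu$, the top vector generates $M(\lambda,\nu)$. Hence $M(\lambda,\nu)$ has a unique maximal submodule, with quotient $V(\lambda,\nu)$.*

*Proof.* We induct on $r$, the empty product being the trivial module. Write $M=M(\lambda,\nu)=\Lambda^{\ell_1}(\nu_1)\otimes N$. Let $v=v_2\otimes\dots\otimes v_r$ be the top vector of $N$, with $t_{jj}(u)v=\zeta_j(u)v$. By induction, $N=Yv$. Let $S\subset M$ be the submodule generated by the top vector of $M$.

*(a) For $k\ge j$, the rational function $\varphi_{kj}(u)=\zeta_j(u)^{-1}t_{kj}(u)v$ is regular at $u=\lambda_1-j$.*

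The vector $t_{kj}(u)v$ is the sum of the tensors $\bigotimes_{b\ge2}t_{k_{b-1}k_b}(u)v_b$ over all chains $k=k_1,k_2,\dots,k_r=j$. Only weakly decreasing chains contribute, so all indices are at least $j$. A factor with $\ell_b<j$ therefore contributes only a Kronecker delta.

A factor with $\ell_b\ge j$ has denominator $u-\nu_b$. By (1), division by $\zeta_j(u)$ replaces this with $u-\nu_b+1$. At $u=\lambda_1-j$ the new denominator equals $(\lambda_1-\lambda_b)+(\ell_b-j+1)$, which is nonzero by dominance.

*(b) We have $\Lambda^{\ell_1}(\nu_1)\otimes v\subset S$.*

For $|I|=\ell_1$, let $f_I$ be the wedge of the $f_i$, $i\in I$. We show that $f_I\otimes v\in S$ by induction on $\sum_{i\in I}i$. This is clear for $I=\{1,\dots,\ell_1\}$.

Otherwise, let $j$ be the least index not in $I$. Put $J=\{i\in I:i>j\}$ and $p=|J|=\ell_1-j+1\ge1$. By induction, $E_{ji}f_I\otimes v\in S$ for $i\in J$. We have
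$$\sum_{i\in J}E_{ik}E_{ji}f_I=\begin{cases}p\,f_I,&k=j,\\ -(p-1)E_{jk}f_I,&k\in J,\\ 0,&k>j,\ k\notin J.\end{cases}$$
In the middle case the term $i=k$ vanishes. Each other term replaces $i$ by $j$ and then $k$ by $i$, which differs by a transposition from replacing $k$ by $j$.

The coproduct gives
$$(u-\nu_1)\,t_{ij}(u)(\eta\otimes v)=(u-\nu_1)\,\eta\otimes t_{ij}(u)v+\sum_{k\ge j}E_{ik}\eta\otimes t_{kj}(u)v.$$
Take $\eta=E_{ji}f_I$ and sum over $i\in J$. Since $\nu_1+p-1=\lambda_1-j$, we obtain
$$\boxed{\ \frac{u-\nu_1}{\zeta_j(u)}\sum_{i\in J}t_{ij}(u)\,(E_{ji}f_I\otimes v)=p\,f_I\otimes v+(u-\lambda_1+j)\sum_{k\in J}E_{jk}f_I\otimes\varphi_{kj}(u).\ }\tag{2}$$
The left side vanishes identically in $M/S$. By (a), we may put $u=\lambda_1-j$ on the right. This gives $f_I\otimes v\in S$.

*(c) We have $S=M$.*

Let $N'=\{\xi\in N:\Lambda^{\ell_1}(\nu_1)\otimes\xi\subset S\}$. For $\xi\in N'$, consider
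$$\eta\otimes t_{ij}(u)\xi=t_{ij}(u)(\eta\otimes\xi)-\frac1{u-\nu_1}\sum_kE_{ik}\eta\otimes t_{kj}(u)\xi.$$
Comparing coefficients of $u^{-d}$ shows, by induction on $d$, that every $t_{ij}^{(d)}\xi$ lies in $N'$. So $N'$ is a submodule. It contains $v$ by (b), so $N'=N$.

Finally, every proper submodule of $M$ lies in the sum of the weight spaces other than the top one. This gives the last assertion. ∎

**Lemma 2.** *Let $\nu$ and $\nu'\in W\nu$ be admissible. Then $V(\lambda,\nu)\cong V(\lambda,\nu')$ over $Y(\mathfrak{sl}_n)$ if and only if $\nu'\in W_\lambda\nu$.*

*Proof.* If $\nu'\in W_\lambda\nu$, the highest weights (1) agree.

For the converse, put $Q_k(u)=\prod_{\ell_a=k}(u-\lambda_a)$ for $0\le k\le n$. A periodic rational function is constant, so a monic polynomial $Q$ is determined by $Q(u+h)/Q(u)$ for any $h\neq0$. For $1\le k<n$ we have
$$z_k(u)/z_{k+1}(u)=Q_k(u+k+1)/Q_k(u+k).$$
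By (Y), the $Y(\mathfrak{sl}_n)$-module therefore determines $Q_1,\dots,Q_{n-1}$.

The products
$$\prod_kQ_k(u)=\prod_a(u-\lambda_a),\qquad\prod_kQ_k(u+k)=\prod_a(u-\nu_a)$$
depend only on $\lambda$ and $W\nu$. So $Q_0(u)Q_n(u)$ and $Q_0(u)Q_n(u+n)$ are determined. Their ratio determines $Q_n$, and then $Q_0$ is determined too. Thus the multiset of pairs $(\lambda_a,\nu_a)$ is determined. ∎

## 3. The functor

For $Z\in\mathcal O$, let $Z\langle\lambda\rangle$ be the $(\lambda-\rho)$-weight space of $Z/\mathfrak n_-Z$. Let $Z'$ be the summand of $Z$ with the generalized central character of $\Delta(\lambda)$. Then projection gives an isomorphism
$$Z'_{\lambda-\rho}\xrightarrow{\ \sim\ }Z\langle\lambda\rangle.$$
Indeed, the centre of $U(\mathfrak g)$ acts on $Z\langle\lambda\rangle$ through the Harish-Chandra projection, hence by the central character of $\Delta(\lambda)$. So the other summands contribute nothing. Also $Z'$ has no weight above $\lambda-\rho$, so $(\mathfrak n_-Z')_{\lambda-\rho}=0$.

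Consequently $Z\mapsto Z\langle\lambda\rangle$ is exact. Moreover, a nondegenerate contravariant form on $Z$ restricts to a nondegenerate form on $Z'_{\lambda-\rho}\cong Z\langle\lambda\rangle$.

Let $\Lambda=\Lambda(\mathbb C^r\otimes\mathbb C^n)$, with exterior generators $\psi_{ai}$ and contractions $\partial_{ai}$, so that $\partial_{ai}\psi_{bj}+\psi_{bj}\partial_{ai}=\delta_{ab}\delta_{ij}$. It is a $\mathfrak g$-module with $e_{ab}$ acting as $\sum_k\psi_{ak}\partial_{bk}$. We identify $\Lambda$ with $(\Lambda\mathbb C^n)^{\otimes r}$. Then $E^a_{ij}=\psi_{ai}\partial_{aj}$ is the operator $E_{ij}$ on the $a$-th factor.

Let $A$ be the $r\times r$ matrix over $U(\mathfrak g)$ with $A_{ab}=e_{ba}$, and put $G=(u-A)^{-1}=\sum_{d\ge0}A^du^{-d-1}$. For $X\in\mathcal O$, define operators on $X\otimes\Lambda$ by
$$t_{ij}(u)=\delta_{ij}+\sum_{a,b}G_{ab}\otimes\psi_{ai}\partial_{bj}.\tag{3}$$
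The rule
$$[e_{cd},G_{ab}]=\delta_{db}G_{ac}-\delta_{ac}G_{db}\tag{4}$$
holds with $A$ in place of $G$. By the Leibniz rule it holds for all powers of $A$, and so for $G$. On $\Lambda$ we have
$$[e_{cd},\psi_{ai}\partial_{bj}]=\delta_{da}\psi_{ci}\partial_{bj}-\delta_{cb}\psi_{ai}\partial_{dj}.$$
The four resulting sums cancel, so the operators (3) commute with $\mathfrak g$. Therefore
$$F(X)=(X\otimes\Lambda)\langle\lambda\rangle$$
is an exact functor from $\mathcal O$ to modules over the *free* algebra on the symbols $t_{ij}^{(d)}$.

**Lemma 3.** *For every $\nu\in\mathbb C^r$ we have $F(\Delta(\nu))\cong M(\lambda,\nu)$. In particular, $F(X)$ is a $Y$-module whenever $X$ is a subquotient of a Verma module.*

*Proof.* Let $m\in\Delta(\nu)$ be a highest vector, so that $e_{aa}m=(\nu_a+a-1)m$. By the Poincaré–Birkhoff–Witt theorem,
$$\Delta(\nu)\otimes\Lambda=(m\otimes\Lambda)\oplus\mathfrak n_-(\Delta(\nu)\otimes\Lambda).$$
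Let $\pi$ be the projection onto $m\otimes\Lambda\cong\Lambda$. It identifies $F(\Delta(\nu))$ with the $(\lambda-\nu)$-weight space of $\Lambda$, which is the vector space $M(\lambda,\nu)$. The matrix $t(u)$ acts as $1+\sum_aS^a$, where $S^a$ is the $n\times n$ matrix of operators
$$S^a_{ij}\,\eta=\pi\Big(\sum_bG_{ab}m\otimes\psi_{ai}\partial_{bj}\eta\Big).$$

By weights, $G_{ab}m=0$ for $a>b$, and $G_{aa}m$ is a multiple of $m$. Define scalar series $g_0=1,g_1,\dots,g_r$ by $g_am=m+\sum_{c\le a}G_{cc}m$.

Apply the equation $uG_{ab}=\delta_{ab}+\sum_ce_{ca}G_{cb}$ to $m$. In the terms with $c\le a$, move $e_{ca}$ to the right, using $[e_{ca},G_{cb}]=\delta_{ab}G_{cc}-G_{ab}$ from (4). The result is
$$(u-\nu_a+1)\,G_{ab}m=\delta_{ab}\,g_am+\sum_{a<c\le b}e_{ca}G_{cb}m.\tag{5}$$
For $b=a$ this says
$$(u-\nu_a+1)(g_a-g_{a-1})=g_a,\qquad\text{that is,}\qquad\frac{g_a}{g_{a-1}}=\frac{u-\nu_a+1}{u-\nu_a}.\tag{6}$$

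For $a<c\le b$ we have $e_{ca}\in\mathfrak n_-$. Hence, for $y\in\Delta(\nu)$,
$$\begin{aligned}\pi(e_{ca}y\otimes\psi_{ai}\partial_{bj}\eta)&=-\sum_k\pi(y\otimes\psi_{ck}\partial_{ak}\psi_{ai}\partial_{bj}\eta)\\&=\sum_k\pi\big(y\otimes\psi_{ck}\partial_{bj}(E^a_{ik}-\delta_{ik})\eta\big).\end{aligned}$$
So (5) gives
$$(u-\nu_a+1)\,S^a_{ij}=g_aE^a_{ij}+\sum_{c>a}\sum_kS^c_{kj}\,(E^a_{ik}-\delta_{ik}).\tag{7}$$
By descending induction on $a$, the entries of $S^a$ act only on the tensor factors $a,\dots,r$. Thus $S^c_{kj}$ commutes with $E^a_{ik}$ in (7).

Put $T^a=g_{a-1}+\sum_{c\ge a}S^c$. Subtracting the first equation of (6) from the matrix form of (7) gives
$$(u-\nu_a+1)(T^a-T^{a+1})=(E^a-1)T^{a+1}.$$
By the second equation of (6), this means
$$\frac{T^a}{g_{a-1}}=\Big(1+\frac{E^a}{u-\nu_a}\Big)\frac{T^{a+1}}{g_a}.$$
Since $T^1=t(u)$ and $T^{r+1}=g_r$, we get
$$t(u)=\Big(1+\frac{E^1}{u-\nu_1}\Big)\cdots\Big(1+\frac{E^r}{u-\nu_r}\Big).$$
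This is the action on $M(\lambda,\nu)$. The last assertion follows from exactness. ∎

## 4. Proof of the multiplicity formula

Call $\nu\in\lambda+\mathbb Z^r$ *sorted* if $\nu_b-\nu_a\ge0$ whenever $a<b$ and $\lambda_a=\lambda_b$. Each $W_\lambda$-orbit in $\lambda+\mathbb Z^r$ contains exactly one sorted element.

**Theorem 2.** *Let $\lambda\in\mathbb C^r$ be dominant. Up to isomorphism, $M(\lambda,\nu)$ depends only on $W_\lambda\nu$, and*
$$F(L(\nu))\cong\begin{cases}V(\lambda,\nu)&\text{if $\nu$ is admissible and sorted},\\0&\text{otherwise}.\end{cases}$$

*Proof.* By Lemma 3, $F(L(\nu))$ is a quotient of $M(\lambda,\nu)$. So we may assume that $\nu$ is admissible.

*Step 1: vanishing.* Suppose $a<b$, $\lambda_a=\lambda_b$ and $\nu_a-\nu_b>0$. Let $s=(a\ b)$. The proper embedding $\Delta(s\nu)\subset\Delta(\nu)$ gives an embedding $M(\lambda,s\nu)\subset M(\lambda,\nu)$. Both modules have dimension $\prod_c\binom n{\ell_c}$, so they are equal. Hence $F$ kills $\Delta(\nu)/\Delta(s\nu)$ and its quotient $L(\nu)$.

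This proves the vanishing for unsorted $\nu$. It also proves the first assertion, since $W_\lambda$ is generated by the transpositions it contains.

*Step 2: if $V=F(L(\nu))$ is nonzero, then $V\cong V(\lambda,\nu)$.* Declare the monomials of $\Lambda$ orthonormal, so that $\psi_{ai}$ is adjoint to $\partial_{ai}$. The product form on $L(\nu)\otimes\Lambda$ is nondegenerate and contravariant.

Since $A_{ab}$ is adjoint to $A_{ba}$, the operator $G_{ab}$ is adjoint to $G_{ba}$. So $t_{ij}(u)$ is adjoint to $t_{ji}(u)$. By §3, $V$ inherits a nondegenerate form with this property. In particular, its $\mathfrak{gl}_n$-weight spaces are orthogonal.

By Lemma 1, $V=Yv$, where $v$ is the image of the top vector. A proper submodule of $V$ lies in the sum of the weight spaces other than $\mathbb Cv$. It is therefore orthogonal to $v$, hence to $Yv=V$, and so it is zero. Thus $V$ is the simple quotient of $M(\lambda,\nu)$.

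*Step 3: nonvanishing.* Let $\nu$ be sorted. The module $V(\lambda,\nu)$ is a composition factor of $F(\Delta(\nu))$, hence of $F(L(\nu'))$ for some $\nu'\in W\nu$. This $\nu'$ is admissible. By Steps 1 and 2, it is sorted and $V(\lambda,\nu')\cong V(\lambda,\nu)$. Lemma 2 gives $\nu'\in W_\lambda\nu$, so $\nu'=\nu$. ∎

**Proof of Theorem 1.** The double cosets $W_\lambda xW_\mu$ correspond to the $W_\lambda$-orbits in $W\mu$. So the opening assertions follow from Theorem 2, Lemma 2 and (Y).

The sorted element of $W_\lambda x\mu$ is $\bar x\mu$. Indeed, if $\lambda_a=\lambda_{a+1}$, then $(a\ \ a{+}1)\,\bar x<\bar x$. This means $\bar x^{-1}(a)>\bar x^{-1}(a+1)$, so $(\bar x\mu)_a\le(\bar x\mu)_{a+1}$.

Apply $F$ to a composition series of $\Delta(\bar w\mu)$. By Theorem 2, every composition factor of $M(\lambda,w\mu)\cong F(\Delta(\bar w\mu))$ is some $V(\lambda,x\mu)$ with $x\in W^{(n)}$. By Lemma 2,
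$$[M(\lambda,w\mu):V(\lambda,x\mu)]=[\Delta(\bar w\mu):L(\bar x\mu)].$$
Part 1 now follows from (KL).

For part 2, apply $F$ to the formula for $[L(\bar w\mu)]$ in (KL). The left side becomes $[V(\lambda,w\mu)]$. By Lemma 3, each $[\Delta(y\mu)]$ becomes $[M(\lambda,y\mu)]$, which is zero for $y\notin W^{(n)}$. ∎

## 5. The Drinfeld functor

This section is not needed for Theorem 1. It shows that the other two theorems of [A] follow from the argument above.

The degenerate affine Hecke algebra $H_\ell$ is generated by $S_\ell$ and commuting elements $x_1,\dots,x_\ell$. The relations are $s_px_p=x_{p+1}s_p-1$, and $s_px_q=x_qs_p$ for $q\ne p,p+1$. As a vector space, $H_\ell=\mathbb CS_\ell\otimes\mathbb C[x_1,\dots,x_\ell]$.

For a finite-dimensional $H_\ell$-module $N$, let $Y$ act on $N\otimes(\mathbb C^n)^{\otimes\ell}$ by
$$t(u)\mapsto\Big(1+\frac{E^{(1)}}{u-x_1}\Big)\cdots\Big(1+\frac{E^{(\ell)}}{u-x_\ell}\Big),$$
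where $E^{(p)}_{ij}$ is $E_{ij}$ acting on the $p$-th copy of $\mathbb C^n$. Drinfeld's functor [D], in the convention of [A], sends $N$ to the quotient $Y$-module
$$DN=\big(N\otimes(\mathbb C^n)^{\otimes\ell}\big)\Big/\sum_p\operatorname{Im}(s_p+1),$$
where $S_\ell$ acts diagonally. It is exact. For $n\ge\ell$ it kills no nonzero module, because $(\mathbb C^n)^{\otimes\ell}$ then contains the regular representation of $S_\ell$.

Suppose that the $\ell_a=\lambda_a-\nu_a$ are nonnegative integers with sum $\ell$. Cut $\{1,\dots,\ell\}$ into consecutive blocks of sizes $\ell_1,\dots,\ell_r$. The standard module $K(\lambda,\nu)$ is induced from a one-dimensional module $\mathbb C\mathbf 1$ over $H_{\ell_1}\otimes\dots\otimes H_{\ell_r}$. Permutations within blocks fix $\mathbf 1$, and $x_p\mathbf 1=(\nu_a+k-1)\mathbf 1$ if $p$ is the $k$-th element of block $a$.

**Theorem 3 (Arakawa [A]).** *For all $n$ and $\ell$, and all dominant $\lambda$, the following hold.*

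1. *$DK(\lambda,\nu)\cong M(\lambda,\nu)$, which is zero or a highest weight module.*
2. *$K(\lambda,\nu)$ has a unique simple quotient. The functor $D$ sends it to $V(\lambda,\nu)$ if $\nu$ is admissible, and to zero otherwise.*
3. *$D$ sends every finite-dimensional simple module to a simple module or zero.*

*Proof.* **Part 1.** The subspace $\mathbf 1\otimes(\mathbb C^n)^{\otimes\ell}$ is the $Y$-module
$$\bigotimes_a\big(\Lambda^1(\nu_a)\otimes\Lambda^1(\nu_a+1)\otimes\dots\otimes\Lambda^1(\lambda_a-1)\big).$$
As an $S_\ell$-module, $K(\lambda,\nu)$ is induced from the trivial module of $\prod_aS_{\ell_a}$. So this subspace maps onto $DK(\lambda,\nu)\cong\bigotimes_a\Lambda^{\ell_a}\mathbb C^n$ by taking wedge products in each block.

It remains to check that the wedge product $\Lambda^1(h)\otimes\Lambda^k(h+1)\to\Lambda^{k+1}(h)$ is $Y$-linear. It sends $(t_{ij}(u)-\delta_{ij})(f_s\otimes\omega)$ to
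$$\frac{E_{ij}f_s\wedge\omega}{u-h}+\frac{f_s\wedge E_{ij}\omega}{u-h-1}+\frac{f_i\wedge E_{sj}\omega}{(u-h)(u-h-1)}=\frac{E_{ij}(f_s\wedge\omega)}{u-h},$$
because $f_i\wedge E_{sj}\omega=-f_s\wedge E_{ij}\omega$. Lemma 1 completes part 1.

**Part 2.** We use the exact functor $\Phi(X)=(X\otimes(\mathbb C^r)^{\otimes\ell})\langle\lambda\rangle$ of Cherednik and Arakawa–Suzuki [AS], but only its definition. The group $S_\ell$ permutes the copies of $\mathbb C^r$, and $x_p$ acts as $\sum_{a,c}e_{ac}^{(<p)}e_{ca}^{(p)}$. Here $e^{(<p)}_{ac}$ acts on the tensor product of $X$ and the first $p-1$ copies.

First, $\Phi(\Delta(\nu))\cong K(\lambda,\nu)$, as in [AS]. To see this, let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\mathbb C^r$. As in Lemma 3, $\Phi(\Delta(\nu))$ is the $(\lambda-\nu)$-weight space of $(\mathbb C^r)^{\otimes\ell}$. This is the permutation module generated by the class of
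$$y=m\otimes\varepsilon_1^{\otimes\ell_1}\otimes\dots\otimes\varepsilon_r^{\otimes\ell_r}.$$
If $p$ is the $k$-th element of block $a$, then $x_py=\sum_ce_{ac}^{(<p)}e_{ca}^{(p)}y$. The terms with $c>a$ vanish. The term $c=a$ is $(\nu_a+a-1+k-1)y$. Each of the $a-1$ terms with $c<a$ is congruent to $-y$ modulo the image of $\mathfrak n_-$. So $x_p$ acts on the class of $y$ by $\nu_a+k-1$, and $\mathbf 1\mapsto y$ gives the isomorphism.

Next, there is a natural isomorphism of vector spaces
$$D\Phi(X)\cong\big(X\otimes\Lambda^\ell(\mathbb C^r\otimes\mathbb C^n)\big)\langle\lambda\rangle.$$
When $X$ is a quotient of $\Delta(\nu)$, the right side is $F(X)$. For $X=\Delta(\nu)$, the identifications in part 1 and Lemma 3 turn this map into the identity of $M(\lambda,\nu)$. It is therefore $Y$-linear for $\Delta(\nu)$, and by naturality for its quotients. Hence
$$D\Phi(L(\nu))\cong F(L(\nu))\quad\text{for every }n.\tag{8}$$

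Step 1 of §4 applies equally to $\Phi$, with dimension $\ell!/\prod_a\ell_a!$. It shows that $K(\lambda,\nu)$ depends only on $W_\lambda\nu$, so we may assume that $\nu$ is sorted.

The functor $\Phi$ does not involve $n$. Take $n\ge\ell$ for the moment, so that $\nu$ is admissible. Since $D$ is exact and kills no nonzero module, (8) and Theorem 2 show that $\Phi(L(\nu))$ is simple. Likewise, $K(\lambda,\nu)$ is not a sum of two proper submodules, because $M(\lambda,\nu)$ is not. So $\Phi(L(\nu))$ is its unique simple quotient. For arbitrary $n$, part 2 now follows from (8) and Theorem 2.

**Part 3.** A simple module $N$ contains a joint eigenvector of the $x_p$, with eigenvalues $h=(h_1,\dots,h_\ell)$. So $N$ is a quotient of the module $I(h)$ induced from this character of $\mathbb C[x_1,\dots,x_\ell]$.

The composition factors of $I(h)$ do not depend on the order of the $h_p$. By exactness and transitivity of induction, it suffices to check this for $\ell=2$. There $((h_2-h_1)s_1-1)\mathbf 1$ has eigenvalues $(h_2,h_1)$. It gives an isomorphism $I(h_2,h_1)\cong I(h_1,h_2)$ unless $h_2-h_1=\pm1$. In that case both modules have the same two one-dimensional factors.

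Reorder $h$ by decreasing real part, and take $r=\ell$ and $\lambda=h+(1,\dots,1)$. Then $\lambda$ is dominant, and $N$ is a composition factor of $I(h)=K(\lambda,h)\cong\Phi(\Delta(h))$. Hence $N$ is a subquotient of some nonzero $\Phi(L(\nu))$. By (8), $DN$ is a subquotient of $F(L(\nu))$, which is simple or zero. ∎
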